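\documentclass{article}
\usepackage[a4paper,scale=.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Steady states of the semiconductor equations with avalanche generation at arbitrary bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary van Roosbroeck system with impact ionization in two and three dimensions, under mixed boundary conditions. We prove that it has a positive bounded solution for every applied bias, and that all solutions obey a bound whose dependence on the bias is explicit. The ionization coefficients, the doping and the ratio of the mobilities are arbitrary, and no recombination is needed. The proof combines logarithmic level-set estimates with an analysis of the space-charge layers at the contacts.
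\end{abstract}

\tableofcontents

\section{Introduction}

The drift-diffusion equations of van Roosbroeck \cite{vR} describe electrons and holes moving in the electric field that they create. In a strong field, carriers gain enough energy to produce new electron-hole pairs. This effect, called impact ionization or avalanche generation, drives avalanche photodiodes and limits the voltage that a power device can block \cite{Sel}. Its rate is proportional to the current, so generation and current reinforce each other. It is then natural to ask whether steady states cease to exist beyond some breakdown voltage.

In this paper we show that they do not, for a device with Ohmic contacts in two or three dimensions.

\subsection{Stationary drift-diffusion equations with avalanche generation}

Let $\Omega\subset\mathbb R^d$ with $d\in\{2,3\}$. The electron density $n$, the hole density $p$ and the electric potential $\psi$ solve
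\begin{subequations}\label{sys}
\begin{align}
-\nabla\cdot J_n&=G-R, & J_n&=\mu_n(\nabla n-n\nabla\psi),\\
-\nabla\cdot J_p&=G-R, & J_p&=\mu_p(\nabla p+p\nabla\psi),\\
-\lambda^2\Delta\psi&=p-n+C.
\end{align}
The mobilities $\mu_n,\mu_p$ and the Debye length $\lambda$ are positive constants, $C$ is the doping, and $R$ is the recombination rate. The boundary consists of contacts $\Gamma^D$ and an insulating part $\Gamma^N$, on which
\begin{equation}
(n,p,\psi)=(n^D,p^D,\psi^D)\ \text{ on }\Gamma^D,\qquad J_n\cdot\nu=J_p\cdot\nu=\nabla\psi\cdot\nu=0\ \text{ on }\Gamma^N .
\end{equation}
\end{subequations}
The standard avalanche term is
\begin{equation}\label{ava}
G=\alpha_n(|\nabla\psi|)\,|J_n|+\alpha_p(|\nabla\psi|)\,|J_p|,
\end{equation}
with bounded ionization coefficients such as $\alpha(E)=\alpha_\infty\exp(-E_c/E)$.

For $G=0$, existence at any bias is classical and rests on maximum principles \cite{Mbook,Gr}. These are lost in the presence of \eqref{ava}, and no energy functional is known; see the discussion in \cite{DR}. For a one-dimensional diode model, Markowich \cite{M85} found a continuum of solutions reaching every reverse bias, along which the current grows exponentially in the avalanche regime. In several dimensions, the stationary problem was studied by Frehse and Naumann \cite{FN94,FN96}. To our knowledge their results restrict the size of the data or of the ionization coefficients, although we have not been able to check their exact hypotheses. The recent existence theorem of He and Xie \cite{HX}, for a related gas discharge model, builds on those papers and assumes that the applied field and the gradients of the boundary densities are small. We know of no multi-dimensional existence theorem for \eqref{sys}--\eqref{ava} that allows both the bias and the ionization coefficients to be large.

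The time-dependent problem is treated locally in time in \cite{Nau,DR}. For the discharge model, He \cite{He} obtained global solutions from the electrostatic energy balance when the two diffusivities are equal. His bounds grow with time and do not yield steady states.

Our starting point is the work of Abdel, Blaustein, Chainais-Hillairet, Herda and Moatti \cite{ABCHM}, who treat a \emph{prescribed} generation rate of any size. They test the continuity equations with $(1/\nu-1/n)_+$ and $(1/\nu-1/p)_+$. The drift terms then become the Poisson equation tested with logarithms of the densities, which has a favourable sign, and Stampacchia's iteration applies. We use this mechanism throughout. Started from a level proportional to the source, it bounds the densities linearly in terms of the source. Since \eqref{ava} is itself linear in the currents, with an arbitrary constant, this does not yet close the estimate. The remaining work is to exclude large solutions that sustain themselves.

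\subsection{Main results}

We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$ and $|A|$ for the measure of a set. Integrals without a domain are over $\Omega$. We set $f_\pm=\max(\pm f,0)$, $\log_+=(\log)_+$ and $\delta(x)=\dist(x,\Gamma^D)$.

\begin{assumption}\label{ass}
The domain $\Omega$ is bounded, connected and Lipschitz. The set $\Gamma^D\subset\partial\Omega$ is closed and nonempty, and $\Gamma^N=\partial\Omega\setminus\Gamma^D$. The surface measure of $\Gamma^D\cap B(x,s)$ is comparable to $s^{d-1}$, uniformly in $x\in\Gamma^D$ and $s\le1$.

The data satisfy $C\in L^\infty(\Omega)$ and $n^D,p^D,\psi^D\in W^{1,\infty}(\Omega)$, with $\inf n^D>0$ and $\inf p^D>0$. We measure the bias by
\[
V=1+\|\nabla\psi^D\|_\infty .
\]
The generation rate $G=G(x,n,p,\nabla n,\nabla p,\nabla\psi)$ is a Carath\'eodory function. For some $g\in L^2(\Omega)$ and $a\ge0$,
\begin{equation}\label{G}
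0\le G\le g(x)+a\big(|\nabla n|+|\nabla p|+(n+p)|\nabla\psi|\big).
\end{equation}
The recombination rate $R=R(x,n,p)$ is a Carath\'eodory function. For some $R_0\ge0$ and all $n,p\ge0$,
\begin{equation}\label{R}
-R_0(1+|p-n|)\le R\le R_0(1+n+p)^2\min(n,p),
\end{equation}
and one of the following holds:
\begin{align}
&R\le R_0\min(n,p),\tag{R1}\label{R1}\\
&R\ge R_1np-R_0(1+|p-n|)\quad\text{for some }R_1>0.\tag{R2}\label{R2}
\end{align}
\end{assumption}

In the hardest case we also need the contacts to be smooth away from a set of codimension two. Nothing more is asked of $\Gamma^N$.

\begin{assumption}[Piecewise smooth contacts]\label{geo}
There are a closed, possibly empty, set $\Sigma\subset\Gamma^D$ and constants $c_0\in(0,1)$ and $K_0$ such that $r(x)=\min(1,\dist(x,\Sigma))$ has the following properties:
\begin{itemize}
\item[(i)] $|\{x\in\Omega:r(x)<s\}|\le K_0s^2$ for $0<s\le1$;
\item[(ii)] $\delta\ge c_0r$ on $\Gamma^N$;
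\item[(iii)] on $\{x\in\Omega:\delta(x)<c_0r(x)\}$, the function $\delta$ is $C^2$ and $|\Delta\delta|\le K_0/r$.
\end{itemize}
\end{assumption}

\begin{example}[Contacts]
Assumption~\ref{geo} holds if $\Omega$ is a Lipschitz polyhedron and $\Gamma^D$ is a finite union of closed polygons in its faces (segments if $d=2$). Take for $\Sigma$ the union of their relative boundaries. If $\delta(x)<c_0r(x)$ with $c_0$ small, the nearest contact point is at distance at least $r(x)/2$ from $\Sigma$. By the Lipschitz graph property, $\partial\Omega$ coincides near that point with a single polygon, in a ball of radius comparable to $r(x)$. This gives (ii) and (iii). The same argument covers $C^2$ domains whose contacts are finitely many Lipschitz subdomains of $\partial\Omega$ with disjoint closures.
\end{example}

\begin{example}[Rates]
Condition \eqref{G} covers \eqref{ava} for any bounded continuous $\alpha_n,\alpha_p\ge0$. It also covers Townsend's law $\alpha(|\nabla\psi|)\,n|\nabla\psi|$ and an added optical source. Condition \eqref{R1} holds for $R=0$ and for Shockley--Read--Hall recombination. Condition \eqref{R2} holds as soon as a radiative term $c(np-n_i^2)$ or an Auger term $(c_nn+c_pp)(np-n_i^2)$ with positive coefficients is added.
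\end{example}

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. Suppose that Assumption~\ref{geo} holds, or that $\mu_n=\mu_p$, or that \eqref{R2} holds. Then \eqref{sys} has a weak solution in the sense of Definition~\ref{def}. For every weak solution, $n$ and $p$ are bounded below by a positive constant, and
\begin{equation}\label{bound}
\|n\|_\infty+\|p\|_\infty+\|\nabla n\|_2+\|\nabla p\|_2+\|\nabla\psi\|_2+\|J_n\|_2+\|J_p\|_2\le K\exp(2V^{80}).
\end{equation}
The constant $K$ depends on the data, but not on $\psi^D$.
\end{theorem}

The proof studies a solution whose net source has a large norm $\Lambda$. It has three parts.

First, the level-set estimates show that the densities are at most of order $\Lambda$, and that $n$ and $p$ agree to leading order.

Second, we show that the total current $J_p-J_n$ is $o(\Lambda)$. The densities drop from order $\Lambda$ to order one at the contacts. This makes the resistance of the device larger than $1/\Lambda$ by a factor $\log\Lambda$, so the bias cannot drive a current of order $\Lambda$. If $\mu_n\ne\mu_p$, however, diffusion creates an internal voltage of order $\log\Lambda$ at each contact, known in physics as the Dember voltage. This voltage is large enough to drive such a current. We prove that its leading part is the same at all contacts, because the space-charge layer has thickness about $\Lambda^{-1/3}$ along essentially all of $\Gamma^D$. This is the main new estimate, and the only place where Assumption~\ref{geo} is used.

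Third, once the total current is negligible, the rescaled density tends to a nonzero function $w\ge0$ that vanishes on $\Gamma^D$ and satisfies $-\Delta w\le K|\nabla w|$. The maximum principle forbids this, however large $K$ is.

The bound also gives a multi-dimensional counterpart of the solution branch of \cite{M85}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{main}, let $\psi^D=\psi^D_0+v\psi^D_1$ with $\psi_0^D,\psi_1^D\in W^{1,\infty}(\Omega)$. For any $v_0<v_1$, there is a connected set of solutions $(v,n,p,\psi)$ in $[v_0,v_1]\times H^1(\Omega)^3$ that contains a solution for each $v\in[v_0,v_1]$.
\end{corollary}

The exponent $80$ has not been optimized, but in view of \cite{M85} one should not expect a polynomial bound. We make no claim about uniqueness or stability. Space-dependent mobilities and Fermi--Dirac statistics are not covered.

\subsection{Outline}

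Section~\ref{s:weak} defines weak solutions and records the level-set identity. Section~\ref{s:apriori} contains the \emph{a priori} estimates. Section~\ref{s:exist} deduces Theorem~\ref{main} and Corollary~\ref{cor} by a fixed-point argument. The appendix gives the form of Stampacchia's lemma that we use.

\section{Existence of weak solutions and uniform bounds}

Let $H^1_D$ be the space of functions in $H^1(\Omega)$ whose trace vanishes on $\Gamma^D$. We use three known facts, valid for the geometry of Assumption~\ref{ass}. Smooth functions vanishing near $\Gamma^D$ are dense in $H^1_D$ \cite{BMMM}. The Sobolev and Hardy inequalities
\begin{equation}\label{hardy}
\|\xi\|_6+\|\xi/\delta\|_2\le K\|\nabla\xi\|_2,\qquad\xi\in H^1_D,
\end{equation}
hold \cite[Theorem 3.2]{EHR}. Finally, $1-\Delta:W^{1,m}_D\to W^{-1,m}_D$ is an isomorphism for all $m$ near $2$ \cite{HJKR}. We fix
\[
q=8/5 .
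\]
By the last fact and the Sobolev embedding, there is $\bar q\in(2,3]$ such that, for $U\in H^1_D$ and $f\in L^q(\Omega)$,
\begin{equation}\label{meyers}
\int\nabla U\cdot\nabla\phi=\int f\phi\quad\text{for all }\phi\in H^1_D\qquad\Longrightarrow\qquad\|\nabla U\|_{\bar q}\le K\|f\|_q .
\end{equation}

\subsection{Notion of weak solution}\label{s:weak}

The letter $u$ stands for either $n$ or $p$, with $z_n=-1$ and $z_p=1$. Thus $J_u=\mu_u(\nabla u+z_uu\nabla\psi)$, and $\sum_u$ runs over both species. For the fixed-point argument we insert a parameter $t\in[0,1]$ and consider the net source
\[
H=t\,(G-R).
\]

\begin{definition}\label{def}
A triple $(n,p,\psi)\in(H^1(\Omega)\cap L^\infty(\Omega))^3$ is a weak solution with parameter $t$ if $n,p\ge0$, if $n-n^D$, $p-p^D$ and $\psi-\psi^D$ belong to $H^1_D$, and if for all $\phi\in H^1_D$
\begin{align}
\int J_u\cdot\nabla\phi&=\int H\phi\qquad(u=n,p),\label{cont}\\
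\lambda^2\int\nabla\psi\cdot\nabla\phi&=\int(p-n+C)\phi.\label{poisson}
\end{align}
A weak solution of \eqref{sys} is a weak solution with $t=1$.
\end{definition}

After dividing the continuity equations by $(\mu_n+\mu_p)/2$, we may assume that $\mu_n=1-\beta$ and $\mu_p=1+\beta$ with $|\beta|<1$. We put
\[
S=n+p,\qquad\rho=p-n,\qquad\sigma=\mu_nn+\mu_pp,\qquad I=J_p-J_n,\qquad\tau=\mu_n^{-1}+\mu_p^{-1},
\]
and $N=\max(1,\|n^D\|_\infty,\|p^D\|_\infty)$. The conductivity $\sigma$ is comparable to $S$, and $|\rho|\le S$. Direct computation gives
\begin{equation}\label{alg}
I=\sigma\nabla\psi+\sum_uz_u\mu_u\nabla u,\qquad\sum_uz_u\mu_uu=\beta\sigma+(1-\beta^2)\rho,\qquad\sum_u\frac{J_u}{\mu_u}=\nabla S+\rho\nabla\psi .
\end{equation}
By \eqref{cont}, for all $\phi\in H^1_D$,
\begin{equation}\label{div}
\int I\cdot\nabla\phi=0,\qquad\int(\nabla S+\rho\nabla\psi)\cdot\nabla\phi=\tau\int H\phi .
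\end{equation}

The next identity is the mechanism of \cite{ABCHM}, written for a general test function.

\begin{lemma}\label{l:id}
Let $f$ be Lipschitz and piecewise $C^1$ on $[0,\infty)$, with $f=0$ on $[0,N]$. Let $F(s)=\int_0^sy f'(y)\,dy$. Every weak solution satisfies
\begin{equation}\label{id}
\sum_u\int f'(u)|\nabla u|^2+\frac1{\lambda^2}\int(\rho+C)\big(F(p)-F(n)\big)=\sum_u\frac1{\mu_u}\int Hf(u).
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{cont} with $f(u)/\mu_u$ and sum over $u$. The drift terms add up to $\int\nabla\psi\cdot\nabla(F(p)-F(n))$. Then use $F(p)-F(n)\in H^1_D$ in \eqref{poisson}.
\end{proof}

\subsection{A priori estimates}\label{s:apriori}

Throughout this section, $(n,p,\psi)$ is a weak solution with parameter $t$. Constants denoted by $K$ may change from line to line. They never depend on $t$, on $\psi^D$, on the solution, or on the number $\Lambda$ introduced below.

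\subsubsection{Upper bounds on the densities in terms of the source}

\begin{proposition}\label{p:upper}
We have $\max(n,p)\le K(1+\|H_+\|_q)$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\nu\ge\nu_0:=N+\|H_+\|_q$. Take $f(s)=(1/\nu-1/s)_+$ in \eqref{id}, so that $F(s)=\log_+(s/\nu)$. Set $A_\nu=\{\max(n,p)>\nu\}$ and $\mathbb E(\nu)=\sum_u\|\nabla F(u)\|_2^2$. Since $\rho\,(F(p)-F(n))\ge0$, the H\"older and Sobolev inequalities give
\[
\mathbb E(\nu)\le K\sum_u\|F(u)\|_1+\frac K\nu\int_{A_\nu}H_+\le K|A_\nu|^{5/6}\,\mathbb E(\nu)^{1/2}+K|A_\nu|^{3/8}.
\]
Hence $\mathbb E(\nu)\le K|A_\nu|^{3/8}$. Lemma~\ref{l:stamp}, applied to $\log_+(\max(n,p)/\nu_0)$, yields $\max(n,p)\le K\nu_0$.
\end{proof}

\subsubsection{Energy estimates}

We call a number $\Lambda$ \emph{admissible} if
\[
\Lambda\ge\max\big(\|H_+\|_q,\ \exp(V^{80}),\ \Lambda_0\big).
\]
Here $\Lambda_0$ is a large constant with the same dependencies as $K$. For admissible $\Lambda$ we write
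\[
L=\log\Lambda,\qquad\gamma=1/40,\qquad\ell=L^\gamma .
\]
Then $V^2\le\ell$, and $S\le K\Lambda$ by Proposition~\ref{p:upper}. Define
\[
\e=\sum_u\frac{|\nabla u|^2}{u+1}+(S+1)|\nabla\psi|^2+\rho^2,\qquad\E=\int\e .
\]
We shall often use the pointwise bounds
\begin{equation}\label{point}
|\nabla u|+|J_u|\le K\sqrt{(u+1)\e},\qquad G\le g+K\sqrt{(S+1)\e}.
\end{equation}

\begin{lemma}\label{l:energy}
Let $\Lambda$ be admissible and $N\le k_1<k_2$. Then
\begin{gather}
\E\le K\Lambda L,\qquad\|\nabla u\|_2\le K\Lambda,\qquad\|J_u\|_2\le K\Lambda L^{1/2},\qquad\int_{\{\max(n,p)>3N\}}H_-\le K\Lambda L,\label{en}\\
\int_{\{k_1<u<k_2\}}\frac{|\nabla u|^2}{u}\le K\Lambda\Big(1+\log\frac{k_2}{k_1}\Big),\qquad\int_{\{u>N\}}u^{\gamma-1}|\nabla u|^2\le K\Lambda^{1+\gamma}.\label{lev}
\end{gather}
Moreover, for every nondecreasing, $1$-Lipschitz, piecewise $C^1$ function $\Phi$,
\begin{equation}\label{mono}
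\int\nabla\psi\cdot\nabla\big(\Phi(p)-\Phi(n)\big)\ge-K\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be as in Lemma~\ref{l:id}, with $0\le sf'(s)\le B$ on $[0,\|S\|_\infty]$. Put $\Theta=F(p)-F(n)$. Then $\rho\Theta\ge\Theta^2/B$, hence $(\rho+C)\Theta\ge\frac12\rho\Theta-KB$. So \eqref{id} gives
\begin{equation}\label{gen}
\sum_u\int\Big(f'(u)|\nabla u|^2+\frac{H_-f(u)}{\mu_u}\Big)+\frac1{2\lambda^2}\int\rho\Theta\le K\big(\Lambda f(\|S\|_\infty)+B\big).
\end{equation}
The choices $f=\log_+(\min(s,k_2)/k_1)$ and $f=(s^\gamma-N^\gamma)_+$ yield \eqref{lev}. The choice $f=(s-N)_+$ yields $\int_{\{u>N\}}|\nabla u|^2\le K\Lambda^2$. For $f=\log_+(s/N)$ we have $|\Theta-\rho|\le N$, and therefore
\[
\sum_u\int_{\{u>N\}}\frac{|\nabla u|^2}u+\|\rho\|_2^2+\int_{\{\max(n,p)>3N\}}H_-\le K\Lambda L .
\]
By \eqref{poisson}, it follows that $\|\nabla\psi\|_2^2\le K(V^2+\|\rho\|_2^2)\le K\Lambda L$.

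For small densities, test \eqref{cont} with $\min(u,N)-u^D$. This function is bounded by $N$ in absolute value and is nonnegative on $\{u\ge N\}$. On $\{u<N\}$ we have $S\le2N+|\rho|$, so $H_-\le K(1+\rho^2)$ by \eqref{R}. Thus
\[
\int_{\{u<N\}}|\nabla u|^2\le K\big(\|\nabla\psi\|_2^2+\|J_u\|_1+\Lambda+\|\rho\|_2^2\big)\le K\Lambda L+K(\Lambda\E)^{1/2}.
\]
Next, use $\phi=\psi-\psi^D$ in the first identity of \eqref{div}. By \eqref{alg} and Young's inequality,
\[
\int\sigma|\nabla\psi|^2\le K\sum_u\int\frac{|\nabla u|^2}{u+1}+K\|\nabla\psi\|_2^2+KV(\Lambda\E)^{1/2}.
\]
Altogether $\E\le K\Lambda L+KV(\Lambda\E)^{1/2}$. Since $V^2\le L$, we get $\E\le K\Lambda L$, and the rest of \eqref{en} follows.

For \eqref{mono}, put $\Theta=\Phi(p)-\Phi(n)$ and $\Theta^D=\Phi(p^D)-\Phi(n^D)$. Test \eqref{poisson} with $\Theta-\Theta^D$. We have $(\rho+C)\Theta\ge-C^2/4$ and $\|\Theta^D\|_{W^{1,\infty}}\le K$. So the integral in \eqref{mono} is at least $-K(1+\|\rho\|_1+\|\nabla\psi\|_1)\ge-K\Lambda$.
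\end{proof}

These estimates already settle the case of superlinear recombination.

\begin{proposition}\label{p:R2}
Assume \eqref{R2}. If $\Lambda=\|H_+\|_q$ is admissible, then $\Lambda\le K$.
\end{proposition}

\begin{proof}
We have $tR_1np\le H_-+G+R_0(1+|\rho|)$. By \eqref{point} and \eqref{en}, this gives $t\int np\le K\Lambda L$. Since $S^2=\rho^2+4np$, we get $t\|S\|_2^2\le K\Lambda L$. Therefore
\[
t\|S\|_4^{1/2}\le K\Lambda^{1/4}\big(t\|S\|_2^2\big)^{1/8}\le K\Lambda^{3/8}L^{1/8}.
\]
Using \eqref{R}, \eqref{point} and H\"older's inequality with $\frac1q=\frac12+\frac18$, we find
\[
\Lambda\le Kt\big(1+\|\rho\|_2+\|S+1\|_4^{1/2}\E^{1/2}\big)\le K\Lambda^{7/8}L^{5/8}.\qedhere
\]
\end{proof}

\subsubsection{Quasi-neutrality}

In this and the next two subsections we assume \eqref{R1} and fix an admissible $\Lambda$. Then
\begin{equation}\label{Hminus}
H_-\le R_0\min(n,p),\qquad\|H\|_q\le K\Lambda .
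\end{equation}
Let $U\in H^1_D$ solve $\int\nabla U\cdot\nabla\phi=\tau\int H\phi$ for all $\phi\in H^1_D$. By \eqref{meyers}, $\|\nabla U\|_{\bar q}\le K\Lambda$. Set
\[
\eta=\frac14\Big(\frac12-\frac1{\bar q}\Big)\in\Big(0,\frac1{24}\Big],\qquad\kappa=\Lambda^{1-\eta}.
\]

\begin{lemma}\label{l:qn}
We have $\|\nabla\rho\|_2+\|\nabla(S-U)\|_2+\|\rho\nabla\psi\|_q\le K\kappa$.
\end{lemma}

\begin{proof}
Interpolating between $\|\rho\|_2^2\le K\Lambda L$ and $\|\rho\|_\infty\le K\Lambda$ gives $\|\rho\|_m\le K\Lambda(L/\Lambda)^{1/m}$ for $m\ge2$. Since $|\rho\nabla\psi|\le|\rho|^{1/2}\e^{1/2}$, H\"older's inequality yields
\begin{equation}\label{stress}
\|\rho\nabla\psi\|_m\le K\Lambda L^{1/2}(L/\Lambda)^{\frac1m-\frac12},\qquad\tfrac43\le m<2 .
\end{equation}
Taking $m=q$ proves the bound on the last term.

Now test \eqref{cont} with $2(u-u^D)/\mu_u$ and sum over $u$. Note that $2\sum_uu/\mu_u-\tau S$ is a constant multiple of $\rho$. By \eqref{en}, the terms containing $u^D$ are at most $K\Lambda L$. We obtain
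\[
\|\nabla S\|_2^2+\|\nabla\rho\|_2^2+\int\nabla\psi\cdot\nabla(\rho S)\le\int\nabla U\cdot\nabla S+K\int|H||\rho|+K\Lambda L .
\]
Test \eqref{poisson} with $\rho S-((p^D)^2-(n^D)^2)$ and use $(\rho+C)\rho S\ge-C^2S/4$. This shows that the third term on the left is at least $-K\Lambda$. The second identity of \eqref{div}, with $\phi=U$, gives
\[
\|\nabla(S-U)\|_2^2=\|\nabla S\|_2^2-\int\nabla U\cdot\nabla S+\int\rho\nabla\psi\cdot\nabla U .
\]
Let $\bar q'\in[3/2,2)$ be conjugate to $\bar q$. Combining the last two displays,
\[
\|\nabla(S-U)\|_2^2+\|\nabla\rho\|_2^2\le K\Lambda\big(\|\rho\nabla\psi\|_{\bar q'}+\|\rho\|_{8/3}+L\big).
\]
Since $1/\bar q'-1/2=4\eta$, the right-hand side is at most $K\Lambda^{2-2\eta}$ by \eqref{stress}.
\end{proof}

\subsubsection{Dissipation of the total current}

Each species may dissipate an energy of order $\Lambda L$. The total current dissipates much less.

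\begin{proposition}\label{p:ohm}
If $\beta=0$ or Assumption~\ref{geo} holds, then
\begin{equation}\label{ohm}
\int\frac{|I|^2}{\sigma+\kappa}\le K\Lambda\ell .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\beta=0$, so that $I=S\nabla\psi+\nabla\rho$. Put $\D=\int S|\nabla\psi|^2$. Use $\phi=\psi-\psi^D$ in \eqref{div}, together with \eqref{mono} for $\Phi(s)=s$. This gives
\[
\D\le K\Lambda+V\|I\|_1\le KV\big(\Lambda+(\Lambda\D)^{1/2}\big).
\]
Hence $\D\le K\Lambda\ell$. Since $\|\nabla\rho\|_2^2/\kappa\le K\kappa$, estimate \eqref{ohm} follows.

Now let Assumption~\ref{geo} hold. We introduce a length, two levels and a vector field:
\[
\eps=\Lambda^{-1/3}L^3,\qquad k=\Lambda\eps=\Lambda^{2/3}L^3,\qquad k_-=\Lambda^{2/3}L^{-3},\qquad b=\frac{\nabla\delta}{\delta+\eps}.
\]
We take $\Lambda_0$ so large that $\eps<1$ and $2N<k_-<k<\kappa$. Since $|\{\delta<s\}|\le Ks$, we have
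\begin{equation}\label{b}
|b|\le\frac1\eps,\qquad\|b\|_2^2\le\frac K\eps,\qquad\frac{k_-}\eps=\Lambda L^{-6},\qquad k_-\eps^2=L^3 .
\end{equation}
We read $\rho^2/S$ as zero where $S=0$. The inequality $\rho^2/S\le k_-+\rho^2/k_-$ gives
\begin{equation}\label{rhob}
\int\frac{\rho^2|b|^2}S\le\frac{Kk_-}\eps+\frac{\|\rho\|_2^2}{k_-\eps^2}\le K\Lambda L^{-2}.
\end{equation}

\emph{Step 1: a weighted bound on the densities.} We claim that
\begin{equation}\label{Q}
Q_u:=\int\frac{u+k}{(\delta+\eps)\,r}\le K\Lambda\ell .
\end{equation}
By Assumption~\ref{geo}(i),
\[
\int r^{-1}\le K,\qquad\int_{\{r<\eps\}}r^{-1}\le K\eps,\qquad\int_{\{r\ge\eps\}}r^{-2}\le KL .
\]
So the term $k$, the set $\{u\le2N\}$ and the set $\{r<\eps\}$ each contribute at most $K\Lambda$ to $Q_u$.

Apply Hardy's inequality to $(u^{(1+\gamma)/2}-N^{(1+\gamma)/2})_+$. By \eqref{lev}, this gives
\[
\int_{\{u>2N\}}u^{1+\gamma}\delta^{-2}\le K\Lambda^{1+\gamma}.
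\]
We have $\delta\le Kr$ and $(1+\gamma)/\gamma\ge2$. H\"older's inequality for the measure $\delta^{-2}dx$ therefore yields
\[
\int_{\{u>2N,\ r\ge\eps\}}u\,\frac\delta r\,\frac{dx}{\delta^2}\le K\Lambda\Big(\int_{\{r\ge\eps\}}\Big(\frac\delta r\Big)^{\frac{1+\gamma}\gamma}\frac{dx}{\delta^2}\Big)^{\frac\gamma{1+\gamma}}\le K\Lambda\Big(\int_{\{r\ge\eps\}}r^{-2}\Big)^{\frac\gamma{1+\gamma}}\le K\Lambda\ell .
\]
This proves \eqref{Q}.

\emph{Step 2: both densities follow the distance to the contacts.} Define
\[
y_u=\frac{u+k}{\Lambda(\delta+\eps)},\qquad Y_u=\nabla u-(u+k)b=(u+k)\nabla\log y_u,\qquad\mathcal Y=\sum_u\int\frac{|Y_u|^2}{u+k}.
\]
We claim that $\mathcal Y\le K\Lambda\ell$. We use a relative entropy test function in the manner of \cite{GG}, with $\Lambda(\delta+\eps)$ as reference density:
\[
\phi_u=\log y_u-\log(1+u^D/k)\in H^1_D .
\]
Test \eqref{cont} with $\phi_u/\mu_u$ and sum over $u$. With $\Phi'(s)=s/(s+k)$, the result is
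\begin{multline}\label{fisher}
\mathcal Y=-\sum_u\int b\cdot Y_u-\int\nabla\psi\cdot\nabla\big(\Phi(p)-\Phi(n)\big)+\int\rho\,b\cdot\nabla\psi\\
+\sum_u\frac1{\mu_u}\int\big(H\phi_u+J_u\cdot\nabla\log(u^D+k)\big).
\end{multline}
All terms on the right except the first are at most $K\Lambda$. For the second term, this is \eqref{mono}. For the third, it follows from \eqref{rhob} and $\E\le K\Lambda L$. The term with $J_u$ is at most $K\|J_u\|_1/k\le K\Lambda$. For the source term, note that $\phi_u\le\log_+(K/\delta)$, which is bounded in $L^{8/3}(\Omega)$, and that $-\phi_u\le1+1/y_u$. So \eqref{Hminus} gives
\[
\int H\phi_u\le K\Lambda+R_0\int u\,(1+1/y_u)\le K\Lambda .
\]

It remains to treat $b\cdot Y_u=\Lambda\nabla\delta\cdot\nabla y_u$. Let
\[
\zeta=\min\Big(1,\Big(2-\frac{4\delta}{c_0r}\Big)_+\Big),\qquad X=\zeta\nabla\delta .
\]
By Assumption~\ref{geo}(iii), $|\nabla\cdot X|\le K/r$. If $\xi$ is smooth and vanishes near $\Gamma^D$, then $\xi X$ has compact support in $\Omega$, by Assumption~\ref{geo}(ii). Integrating by parts gives $|\int X\cdot\nabla\xi|\le K\int|\xi|/r$. By density and \eqref{hardy}, this holds for all $\xi\in H^1_D$. The choice $\xi=y_u-1-u^D/k$ yields
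\[
\Big|\int\zeta\,b\cdot Y_u\Big|\le KQ_u+K\Lambda .
\]
Where $\zeta<1$ we have $\delta>c_0r/4$, hence $|b|^2\le K/((\delta+\eps)r)$. Therefore
\[
\Big|\int(1-\zeta)\,b\cdot Y_u\Big|\le K(Q_u\mathcal Y)^{1/2}.
\]
Inserting these bounds and \eqref{Q} in \eqref{fisher} proves $\mathcal Y\le K\Lambda\ell$.

We deduce that
\begin{equation}\label{high}
\int_{\{u>k_-\}}\frac{|\nabla u-ub|^2}u\le K\Lambda\ell .
\end{equation}
Indeed, on $\{u>k\}$ the integrand is at most $4|Y_u|^2/(u+k)+2k|b|^2$. On $\{k_-<u\le k\}$ it is at most $2|\nabla u|^2/u+2k|b|^2$. We conclude by \eqref{b} and \eqref{lev}, since $\log(k/k_-)=6\log L\le K\ell$.

\emph{Step 3: low densities.} Let $T_u=\min(u,k_-)$. We claim that
\begin{equation}\label{low}
\Big|\int\nabla T_u\cdot\nabla\psi\Big|\le K\Lambda .
\end{equation}
Put $\theta=\min(1,\delta/\eps)$, so that $\|\nabla\theta\|_2^2\le K/\eps$. Let
\[
f(s)=\log\frac{\min(s,k_-)+1}{k_-+1}\in[-L,0],\qquad F(s)=\int_0^syf'(y)\,dy,\qquad\Theta=F(p)-F(n).
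\]
Test \eqref{cont} with $\theta f(u)/\mu_u$, and \eqref{poisson} with $\theta\Theta$. We get
\[
\sum_u\int\theta\,\frac{|\nabla T_u|^2}{u+1}+\frac1{\lambda^2}\int\theta(\rho+C)\Theta=\int\Theta\,\nabla\theta\cdot\nabla\psi+\sum_u\frac1{\mu_u}\int f(u)\big(\theta H-J_u\cdot\nabla\theta\big).
\]
The function $F$ is nondecreasing and $1$-Lipschitz, with $0\le F(s)\le\min(s,k_-)$. Hence $(\rho+C)\Theta\ge-K$ and $|\Theta|\le(k_-S)^{1/2}$. Also, $f(u)$ vanishes where $u\ge k_-$. By \eqref{point}, \eqref{Hminus} and \eqref{b},
\[
\sum_u\int\theta\,\frac{|\nabla T_u|^2}{u+1}\le KLk_-+KL\Big(\frac{k_-}\eps\,\E\Big)^{1/2}\le K\Lambda L^{-3/2}.
\]
Now split
\[
\int\nabla T_u\cdot\nabla\psi=\int\theta\,\nabla T_u\cdot\nabla\psi+\int T_u\nabla\theta\cdot\nabla\psi+\int\nabla\big((1-\theta)T_u\big)\cdot\nabla\psi .
\]
In absolute value, the first term is at most $K(\Lambda L^{-3/2}\E)^{1/2}\le K\Lambda$. The second is at most $K(k_-\E/\eps)^{1/2}\le K\Lambda$. For the third, test \eqref{poisson} with $(1-\theta)T_u-u^D$. Since $1-\theta$ vanishes outside $\{\delta<\eps\}$, this bounds it by $K(k_-\eps^{1/2}+1)(\Lambda L)^{1/2}\le K\Lambda$. This proves \eqref{low}.

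\emph{Step 4: removing the Dember voltage.} Set
\[
\chi=\psi+\beta\log(1+\delta/\eps),\qquad\D=\int\sigma|\nabla\chi|^2 .
\]
Then $\chi-\psi^D\in H^1_D$ and $\nabla\chi=\nabla\psi+\beta b$. By \eqref{alg},
\begin{equation}\label{dec}
I=\sigma\nabla\chi+(1-\beta^2)\rho\,b+\sum_uz_u\mu_u(\nabla u-ub).
\end{equation}
Hardy's inequality for $u-u^D$, together with \eqref{en} and \eqref{b}, gives $\|ub\|_2\le K\Lambda$. Thus $\|I\|_1\le K\Lambda+K(\Lambda\D)^{1/2}$. Use $\phi=\chi-\psi^D$ in \eqref{div}. With \eqref{rhob}, we find
\[
\D\le KV\big(\Lambda+(\Lambda\D)^{1/2}\big)+K\sum_u\Big|\int(\nabla u-ub)\cdot\nabla\chi\Big| .
\]
By \eqref{high}, the set $\{u>k_-\}$ contributes at most $K(\Lambda\ell\,\D)^{1/2}$ to the last integral. By \eqref{b}, \eqref{low} and $\|\nabla T_u\|_2^2\le Kk_-\E$, its complement contributes at most
\[
\Big|\int\nabla T_u\cdot\nabla\psi\Big|+\|\nabla T_u\|_2\|b\|_2+K\Big(\frac{k_-}\eps\,\D\Big)^{1/2}\le K\Lambda+K(\Lambda\D)^{1/2}.
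\]
Since $V^2\le\ell$, we conclude that $\D\le K\Lambda\ell$.

Finally,
\[
\frac1\kappa\int_{\{u\le k_-\}}|\nabla u-ub|^2\le\frac K\kappa\Big(k_-\E+\frac{k_-^2}\eps\Big)\le K\Lambda .
\]
Together with \eqref{dec}, \eqref{rhob} and \eqref{high}, this proves \eqref{ohm}.
\end{proof}

\subsubsection{Smallness of the total current}

Estimate \eqref{ohm} only gives $\|I\|_2\le K\Lambda\ell^{1/2}$. The logarithmic resistance near the contacts improves this to a bound of lower order than $\Lambda$.

\begin{proposition}\label{p:small}
Under the hypotheses of Proposition~\ref{p:ohm}, we have $\|I\|_q\le K\Lambda L^{-1/640}$.
\end{proposition}

\begin{proof}
Let $\omega=\psi+\beta\log\max(\sigma,\kappa)$. By \eqref{alg},
\begin{equation}\label{omega}
\sigma\nabla\omega=I-(1-\beta^2)\nabla\rho\qquad\text{on }\{\sigma>\kappa\}.
\end{equation}
Hence $\int_{\{\sigma>\kappa\}}\sigma|\nabla\omega|^2\le K\Lambda\ell$, by \eqref{ohm} and Lemma~\ref{l:qn}.

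\emph{Step 1: little current crosses each level of $\omega$.} Put $\kappa'=\Lambda^{1-\eta/2}$ and
\[
\zeta=\min\Big(1,\frac{\log_+(\sigma/\kappa)}{\log(\kappa'/\kappa)}\Big)\in H^1_D .
\]
Then $\int\sigma|\nabla\zeta|^2\le K\E/L^2\le K\Lambda/L$. Let $B\subset\mathbb R$ be a finite union of bounded intervals, and let $f(s)=|B\cap(-\infty,s)|$. Use $\phi=\zeta f(\omega)$ in \eqref{div}. By \eqref{ohm},
\[
\int_{\{\omega\in B\}}\zeta\,I\cdot\nabla\omega=-\int f(\omega)\,I\cdot\nabla\zeta\le K|B|\,\Lambda(\ell/L)^{1/2}.
\]
Where $\zeta>0$, identity \eqref{omega} gives $I\cdot\nabla\omega\ge(|I|^2-|\nabla\rho|^2)/(2\sigma)$. With Lemma~\ref{l:qn}, we obtain
\begin{equation}\label{flux}
\int_{\{\omega\in B,\ \sigma>\kappa'\}}\frac{|I|^2}\sigma\le K|B|\,\Lambda(\ell/L)^{1/2}+K\kappa .
\end{equation}

\emph{Step 2: most carriers lie on few levels of $\omega$.} For $j\in\mathbb Z$, let
\[
A_j=\{|\omega-j|<1\},\qquad\phi_j=(\sigma-\kappa)_+\,(1-|\omega-j|)_+\in H^1_D .
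\]
Each point lies in at most two of the sets $A_j$, and $\sum_j\phi_j=(\sigma-\kappa)_+$. Moreover,
\[
\sum_j\|\nabla\phi_j\|_2^2\le K\|\nabla\sigma\|_2^2+K\int_{\{\sigma>\kappa\}}\sigma^2|\nabla\omega|^2\le K\Lambda^2\ell .
\]
Let $m=L^{3/8}$, and let $B$ be the union of the intervals $(j-1,j+1)$ for which $|A_j|>1/m$. Since $\sum_j|A_j|\le2|\Omega|$, we have $|B|\le Km$. By the H\"older and Sobolev inequalities,
\[
\int_{\{\omega\notin B\}}(\sigma-\kappa)_+^2\le2\sum_{j:\,|A_j|\le1/m}|A_j|^{2/3}\|\phi_j\|_6^2\le Km^{-2/3}\Lambda^2\ell .
\]
So the set $Z=\{\omega\notin B\}\cup\{\sigma\le\kappa'\}$ satisfies
\[
\int_Z(\sigma+\kappa)\le K\Lambda\ell^{1/2}L^{-1/8}+K\kappa'\le K\Lambda\ell^{1/2}L^{-1/8}.
\]

\emph{Conclusion.} Apply the Cauchy--Schwarz inequality, with \eqref{ohm} on $Z$ and with \eqref{flux} on $\Omega\setminus Z$:
\[
\|I\|_1\le K(\Lambda\ell)^{1/2}\big(\Lambda\ell^{1/2}L^{-1/8}\big)^{1/2}+K\Lambda^{1/2}\big(\Lambda\ell^{1/2}L^{-1/8}+\kappa\big)^{1/2}\le K\Lambda\ell^{3/4}L^{-1/16}.
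\]
Therefore
\[
\|I\|_q\le\|I\|_1^{1/4}\|I\|_2^{3/4}\le K\Lambda\ell^{9/16}L^{-1/64}=K\Lambda L^{-1/640}.\qedhere
\]
\end{proof}

\subsubsection{Bound on the source}

\begin{proposition}\label{p:source}
Under the hypotheses of Theorem~\ref{main}, there is $\Lambda_1\ge\Lambda_0$, independent of $t$ and $\psi^D$, such that every weak solution satisfies $\|H_+\|_q\le\Lambda_1\exp(V^{80})$.
\end{proposition}

\begin{proof}
If not, there is a sequence of solutions, with possibly different $t$ and $\psi^D$, for which $\Lambda=\|H_+\|_q$ is admissible and tends to infinity. We omit the index of the sequence. Proposition~\ref{p:R2} excludes \eqref{R2}. So \eqref{R1} holds, and Lemma~\ref{l:qn} and Proposition~\ref{p:small} apply.

By \eqref{alg}, each $J_u$ is a fixed linear combination of $I$ and $\nabla S+\rho\nabla\psi$. Also, $2\nabla u=\nabla S+z_u\nabla\rho$ and $u|\nabla\psi|\le|J_u|/\mu_u+|\nabla u|$. Hence \eqref{G} and \eqref{R} give
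\begin{equation}\label{close}
H_+\le K|\nabla U|+Kh,\qquad h:=1+g+|\rho|+|\nabla\rho|+|\nabla(S-U)|+|\rho\nabla\psi|+|I| .
\end{equation}
By \eqref{en}, Lemma~\ref{l:qn} and Proposition~\ref{p:small}, we have $\|h\|_q/\Lambda\to0$.

The functions $H/\Lambda$ are bounded in $L^q(\Omega)$, which embeds compactly in the dual of $H^1_D$. So, along a subsequence, $U/\Lambda$ converges strongly in $H^1_D$ to some $w$. By Lemma~\ref{l:qn} and Poincar\'e's inequality, $S/\Lambda$ has the same limit. Thus $0\le w\le K$.

Divide \eqref{close} by $\Lambda$ and take $L^q$ norms. In the limit, $1\le K\|\nabla w\|_q$, so $w\not\equiv0$. Passing to the limit in the equation for $U$ gives
\[
\int\nabla w\cdot\nabla\phi\le K\int|\nabla w|\,\phi\qquad\text{for all }\phi\in H^1_D\text{ with }\phi\ge0 .
\]
We finish with the argument of \cite[Theorem 8.1]{GT}. For $0<s<\|w\|_\infty$, take $\phi=(w-s)_+$, which is not identically zero. Its gradient vanishes almost everywhere outside $B_s=\{s<w<\|w\|_\infty\}$. Hence
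\[
\|\nabla\phi\|_2^2\le K\|\nabla\phi\|_2\,\|\phi\|_6\,|B_s|^{1/3}\le K|B_s|^{1/3}\|\nabla\phi\|_2^2 .
\]
So $|B_s|$ is bounded below independently of $s$. This is impossible, because the sets $B_s$ decrease to the empty set as $s\uparrow\|w\|_\infty$.
\end{proof}

\subsection{Existence proof}\label{s:exist}

\subsubsection{The fixed-point map}

Let $(\bar\rho,\bar H)\in\mathcal X:=L^2(\Omega)^2$. First let $\psi$ solve \eqref{poisson}, with $\bar\rho$ in place of $p-n$ and with $\psi-\psi^D\in H^1_D$. Next, for $u=n,p$, let $w_u$ solve the linear problem
\begin{equation}\label{slot}
\int\mu_ue^{-z_u\psi}\nabla w_u\cdot\nabla\phi=\int\bar H\phi\quad\text{for all }\phi\in H^1_D,\qquad w_u-u^De^{z_u\psi^D}\in H^1_D .
\end{equation}
Set $u=e^{-z_u\psi}w_u$, so that $J_u=\mu_ue^{-z_u\psi}\nabla w_u$. By the Lax--Milgram theorem and Lemma~\ref{l:stamp}, the functions $\psi$, $w_u$ and $u$ are well defined. They are bounded in $H^1(\Omega)\cap L^\infty(\Omega)$ when $(\bar\rho,\bar H)$ stays in a bounded set. For $\vartheta,t\in[0,1]$, define
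\[
\mathcal T_{\vartheta,t}(\bar\rho,\bar H)=\Big(\vartheta\,(p-n),\ t\big(G(x,n_+,p_+,\nabla n,\nabla p,\nabla\psi)-R(x,n_+,p_+)\big)\Big)\in\mathcal X .
\]

\begin{lemma}\label{l:compact}
The map $\mathcal T$ is continuous and compact, jointly in $(\bar\rho,\bar H,\vartheta,t)$. At a fixed point of $\mathcal T_{\vartheta,t}$, we have $n,p\ge0$.
\end{lemma}

\begin{proof}
Let $(\bar\rho_j,\bar H_j)$ converge weakly in $\mathcal X$. It then converges strongly in the dual of $(H^1_D)^2$. So $\psi_j\to\psi$ in $H^1(\Omega)$, with a uniform bound in $L^\infty(\Omega)$. The coefficients in \eqref{slot} are thus uniformly elliptic and converge in measure.

Subtract the equations for $w_{u,j}$ and $w_u$, and test with $w_{u,j}-w_u$. This shows that $w_{u,j}\to w_u$ in $H^1(\Omega)$. Hence $u_j\to u$ in $H^1(\Omega)$, again with a uniform bound in $L^\infty(\Omega)$. By \eqref{G}, \eqref{R} and dominated convergence, the images converge strongly in $\mathcal X$. This proves continuity and compactness.

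At a fixed point, \eqref{G} and \eqref{R} give $\bar H\ge0$ on $\{w_u<0\}$. Testing \eqref{slot} with $(w_u)_-$ shows that $w_u\ge0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{p:source}, the number $\Lambda=\Lambda_1\exp(V^{80})$ is admissible for every weak solution, whatever $t$ is. Proposition~\ref{p:upper} and Lemma~\ref{l:energy} then give \eqref{bound}, uniformly in $t$.

To prove existence, move $(\vartheta,t)$ along straight segments from $(0,0)$ to $(1,0)$, and then to $(1,1)$. Note that $\mathcal T_{0,0}=0$.

On the first segment, a fixed point has $\bar H=0$, and $\rho$ is replaced by $\vartheta\rho$ in the Poisson equation. The proof of Proposition~\ref{p:upper} only uses the sign of the corresponding term. So $n,p\le K$ there.

On the second segment, a fixed point yields a weak solution with parameter $t$. It is bounded in $\mathcal X$ by \eqref{bound}, \eqref{G} and \eqref{R}.

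The Leray--Schauder theorem \cite[Theorem 11.6]{GT} now provides a fixed point of $\mathcal T_{1,1}$, that is, a weak solution of \eqref{sys}.

It remains to prove positivity. Fix a weak solution and let $w_u=ue^{z_u\psi}$. In this paragraph, constants may depend on the solution. By \eqref{R}, we have $H\ge-Kw_u$. Let $\nu_0=\inf(u^De^{z_u\psi^D})$, and take $0<\nu\le\nu_0$ and $s>0$. Testing \eqref{cont} with $(1/(w_u+s)-1/\nu)_+$ gives
\[
\Big\|\nabla\log_+\frac\nu{w_u+s}\Big\|_2^2\le K\,|\{w_u+s<\nu\}| .
\]
By Lemma~\ref{l:stamp}, $\log(\nu_0/(w_u+s))\le K$, uniformly in $s$. Letting $s\to0$ bounds $u$ from below by a positive constant. \qed

\subsubsection{Proof of Corollary~\ref{cor}}

Since $V$ is bounded on $[v_0,v_1]$, all the fixed points above lie in one open ball of $\mathcal X$. By the homotopy just used, $\mathrm{id}-\mathcal T_{1,1}$ has degree one on this ball.

The proof of Lemma~\ref{l:compact} also works with a convergent sequence of parameters $v$, after subtracting the boundary data in \eqref{slot}. So $\mathcal T_{1,1}$ is continuous and compact jointly in $(v,\bar\rho,\bar H)$, and $(n,p,\psi)\in H^1(\Omega)^3$ depends continuously on these variables. The Leray--Schauder continuation principle \cite{LS} gives a connected set of fixed points that meets both $\{v=v_0\}$ and $\{v=v_1\}$. Its image under the solution map has the required properties. \qed

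\appendix
\section{A form of Stampacchia's lemma}

\begin{lemma}\label{l:stamp}
Let $w$ be measurable. Suppose that, for all $s\ge0$, we have $(w-s)_+\in H^1_D$ and
\[
\|\nabla(w-s)_+\|_2^2\le K_1\,|\{w>s\}|^{3/8}.
\]
Then $w\le K_2$ almost everywhere, where $K_2$ depends only on $K_1$, $\Omega$ and $\Gamma^D$.
\end{lemma}

\begin{proof}
Let $A(s)=|\{w>s\}|$. By \eqref{hardy}, there is $K_3$ such that
\[
(s'-s)^6A(s')\le\|(w-s)_+\|_6^6\le K_3A(s)^{9/8}\qquad\text{for }s'>s\ge0 .
\]
We iterate as in \cite[Lemme 4.1]{St}. Choose $K_2$ with $K_2^6=2^{54}K_3|\Omega|^{1/8}$, and set $s_j=K_2(1-2^{-j})$. By induction, $A(s_j)\le2^{-48j}|\Omega|$. Hence $A(K_2)=0$.
\end{proof}

The lemma applies to solutions of $-\nabla\cdot(\mathsf a\nabla w)=f\in L^2(\Omega)$, with $\mathsf a$ bounded between positive constants and with bounded Dirichlet data. Indeed, at levels $s$ above the data, $\|\nabla(w-s)_+\|_2\le K\|f\|_2\,|\{w>s\}|^{1/3}$. The same holds for $-w$.

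\end{document}
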